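\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\triv}{\mathbf 1}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two Euler factors per constituent]
{Two Euler factors per constituent determine a local Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
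We prove that a Frobenius-semisimple Weil representation with $s$ distinct
irreducible constituents is determined by its dimension and its Euler factors
over $2s$ suitable extensions of the ground field, however ramified it is. The
bound $2s$ is best possible for every $s$ and over every local field. We also
show that an unknown $n$-dimensional representation that becomes unramified over
a given Galois extension of ramification degree $e$ can be reconstructed from
$1+n(1+\log_2e)$ Euler factors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sintro}

This paper is about the number of Euler factors that it takes to identify a Weil
representation $\rho$ over a non-archimedean local field $K$. By a theorem of
T.~and V.~Dokchitser \cite{DD1}, a Frobenius-semisimple $\rho$ can be recovered
from the infinite family of local polynomials
$$
  P(\rho/L,T)=\det\bigl(1-\Frob_L^{-1}T\bigm|\rho^{I_L}\bigr),
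$$
indexed by the finite separable extensions $L/K$. Let us say that a set of such
extensions \emph{determines} $\rho$ if no other Frobenius-semisimple
representation of the same dimension has the same local polynomials over all of
them, and write $\nu(\rho)$ for the least size of such a set. Our main result is
the optimal bound for $\nu(\rho)$ in terms of the number of constituents:

\begin{theorem}
\label{imain}
Let $K$ be any non-archimedean local field, and $s\ge1$.
\begin{enumerate}
\item If $\rho$ is a Frobenius-semisimple Weil representation over $K$ with $s$
irreducible constituents, counted without multiplicity, then
$$
  \nu(\rho)\le 2s.
$$
\item There is a sum $\rho$ of $s$ distinct irreducible Artin representations
over $K$ with $\nu(\rho)=2s$.
\end{enumerate}
\end{theorem}

\noindent
In particular, two Euler factors are enough for an irreducible representation,
whatever its dimension and conductor. Part (1) extends to pure Weil--Deligne
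representations, and so applies to abelian varieties with arbitrary reduction
(Corollary \ref{wd}). As a function of the dimension, the worst case is linear up
to logarithmic factors:

\begin{theorem}
\label{idim}
For every $K$ and $n\ge2$,
$$
  c_p\,\frac{n}{(\log n)^2}\>\le\>\max_{\dim\rho=n}\nu(\rho)\>\le\>2n,
$$
where $c_p>0$ depends only on the residue characteristic $p$.
\end{theorem}

The dimension has to be specified in these statements, and the fields have to
depend on~$\rho$: given finitely many fields, there are infinitely many
characters whose local polynomials over all of them are~$1$. When $\rho$ is not
known beforehand, the fields can be found one after another, at the cost of a
factor logarithmic in the ramification degree:

\begin{theorem}
\label{irec}
Let $F/K$ be a finite Galois extension of ramification degree $e$. An
$n$-dimensional Frobenius-semisimple Weil representation over $K$ that is
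unramified over $F$ can be reconstructed from at most $1+n(1+\log_2e)$ local
polynomials, each field being chosen using only $F$ and the polynomials already
seen.
\end{theorem}

\noindent
In general, this is sharp up to a factor $O_p(\log n)$; see Remark
\ref{recsharp}. We do not know the exact powers of $\log n$ that belong in
Theorems \ref{idim} and \ref{irec}. Throughout, we count fields and make no
attempt to keep their degrees small.

The closest earlier result is the character formula of T.~and V.~Dokchitser
\cite{DD3}, based on~\cite{DD2}, which makes explicit a lemma of Saito
\cite[Lemma 1]{Sai}. In the setting of Theorem \ref{irec}, it expresses $\rho$
through sums of Frobenius traces over $e$ fields for each of a number of residue
degrees. Bouw, Do and Wewers \cite{BDW} apply the method of \cite{DD1} to curves,
and Bouw, Bruno, Wewers and Zhang \cite{BBWZ} refine that of \cite{DD3} by finding
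the inertia types first and adapting the fields to them. We also treat inertia
and Frobenius separately. To our knowledge, the bounds above on the number of
fields, both upper and lower, are new.

The upper bound in Theorem \ref{imain} is proved in \S\ref{smain}, and Theorem
\ref{irec} in \S\ref{srec}. In \S\ref{slower} we construct the representations
that give the lower bounds in Theorems \ref{imain} and \ref{idim}.

\subsection{Notation}

All extensions of $K$ lie in a fixed separable closure, and all homomorphisms
between topological groups are continuous. We write

\medskip
\noindent
\begin{tabular}{ll}
$p,\ q$ & characteristic and size of the residue field of $K$.\\
$G_L,\ W_L,\ I_L$ & absolute Galois, Weil and inertia groups of a finite extension $L/K$.\\
$\Frob_L$ & an arithmetic Frobenius element of $W_L$.\\
$L^{nr}$ & maximal unramified extension of $L$.\\
$\mu(L)$ & the (finite cyclic) group of roots of unity in $L$.\\
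$\triv$ & trivial representation.\\
$V^J$ & the vectors of $V$ fixed by $J$.
\end{tabular}
\medskip

A Weil representation is a finite-dimensional complex representation of $W_K$
that is trivial on an open subgroup of $I_K$. It is Frobenius-semisimple if and
only if it is semisimple, and it is an Artin representation if it has finite
image. See \cite{TatN} for these notions and \cite{SerL} for local class field
theory.

We will use Clifford theory for groups of the form
$$
  G=H\rtimes\langle\phi\rangle,\qquad H\text{ finite},\quad
  \langle\phi\rangle\cong\Z .
$$
Elements of $\phi^dH$ are said to have degree $d$. Let $O$ be a $G$-orbit of
irreducible representations of~$H$, of size $m=m_O$. A member of $O$ extends to a
unitary representation of its stabiliser $H\rtimes\langle\phi^m\rangle$, and we
write $\sigma_O$ for the induction to $G$ of one such extension. Its restriction
to $H$ is the sum of the members of $O$, and its character vanishes in degrees
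not divisible by $m$. The irreducible representations of $G$ above $O$ are the
twists $\sigma_O\otimes\psi$ by characters $\psi$ of $G/H$, and they are
classified by the number $\psi(\phi)^m\in\C^\times$.

We call $|\psi(\phi)|$ the \emph{modulus} of $\sigma_O\otimes\psi$. A semisimple
representation of $G$ decomposes as $V=\bigoplus_{r>0}V_r$ according to the moduli
of its constituents. The eigenvalues on $V_r$ of an element of degree $d$ have
absolute value $r^d$. So, if $d>0$, its characteristic polynomial on $V$ gives
those on all the $V_r$.

\section{Two local factors per constituent suffice}
\label{smain}

We prove a slightly more precise form of Theorem \ref{imain} (1).

\begin{theorem}
\label{main}
Let $\rho\ne0$ be a Frobenius-semisimple Weil representation over $K$, unramified
over a finite Galois extension $F/K$. Suppose it has $s$ distinct irreducible
constituents, which fall into $u$ classes under unramified twisting. Then there
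is a set of at most $s+u$ finite extensions $L/K$ inside $F^{nr}$ with the
following property: every Frobenius-semisimple Weil representation $\rho'$ with
$P(\rho'/L,T)=P(\rho/L,T)$ for all these $L$ has $\rho$ as a direct summand.
\end{theorem}

\begin{proof}
{\bf Step 1: Fields}.
Put $G=W_K/I_F$ and $I=I_K/I_F$. Then $G=I\rtimes\langle\Phi\rangle$, where $\Phi$
is the image of $\Frob_K$, and $\rho$ is a representation $V$ of $G$. Let $J$ be a
subgroup of $I$, and $h\in G$ an element of positive degree that normalises $J$.
The preimage of $\langle J,h\rangle$ in $W_K$ is open of finite index, so it is
the Weil group of a finite extension $L(J,h)$ of $K$ inside $F^{nr}$. The inertia
group of this field is the preimage of $J$, and $h$ lifts to a Frobenius element.
Hence
\begin{equation}
\label{dict}
  P(\rho/L(J,h),T)=\det\bigl(1-h^{-1}T\bigm|V^J\bigr).
\end{equation}
For any other Frobenius-semisimple $\rho'$, the same formula holds with $V$
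replaced by $V'=(\rho')^{I_F}$, which is a direct summand of $\rho'$. We will
choose the fields so as to force $V'\cong V$.

{\bf Step 2: Frobenius}.
Run the procedure of Lemma \ref{cyclic} on $V$. It uses elements
$h_1,\dots,h_k\in G$ of positive degree, with $1\le k\le s$. Our first fields are
the $L(1,h_j)$. If $\rho'$ has the same local polynomials as $\rho$ over them,
then $\dim V'=\dim V$, and it only remains to ensure that
\begin{equation}
\label{inertia}
  V'_r|_I\cong V_r|_I\qquad\text{for all }r>0.
\end{equation}
Indeed, the procedure then receives the same data for $V'$ as for $V$ at every
stage, and so returns the same representation.

{\bf Step 3: A central element}.
Some positive power of $\Phi$ is central in $G$, and it generates a subgroup of
finite index. So some positive power $c$ of $h_1$ is central. Raising $c$ to a
further power, we may assume that no ratio of two distinct eigenvalues of $c$ on
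$V$ is a root of unity. As $c$ is a power of $h_1$, it has the same eigenvalues on
$V'$.

Suppose $g\in I$ normalises $J\le I$. Diagonalising $g$ and $c$ simultaneously,
we write the eigenvalues of $gc$ on $V^J$ as products $\zeta\lambda$, with $\zeta$
an eigenvalue of $g$ and $\lambda$ one of $c$. Since $\zeta$ is a root of unity,
the product determines $\lambda$. It therefore also determines $\zeta$ and the
modulus $|\lambda|^{1/\deg c}$. Thus the single local polynomial over $L(J,gc)$
gives the characteristic polynomials of $g$ on all the spaces $(V_r)^J$. The same
rule applies to $V'$.

{\bf Step 4: Inertia}.
The irreducible constituents of $V|_I$ form $u$ orbits under $G$. Pick a
representative $\tau$ of each, and let $(J_\tau,g_\tau)$ be the pair given by
Lemma \ref{onetest}; the lemma applies because wild inertia is a normal Sylow
$p$-subgroup of $I$ with cyclic quotient. Our remaining $u$ fields are the
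$L(J_\tau,g_\tau c)$.

If the local polynomials of $\rho$ and $\rho'$ also agree over these fields, then
by Step 3 each $\tau$ has the same multiplicity in $V'_r$ as in $V_r$, for every
$r$. So do the $G$-conjugates of $\tau$. Therefore $V_r|_I$ embeds in $V'_r|_I$
for every $r$, and \eqref{inertia} follows from $\dim V'=\dim V$.
\end{proof}

Reaching inertia elements through Frobenius elements of larger fields, as in
Step 3, is the basic idea of \cite{DD1}; see also \cite[\S1]{BDW}. The next lemma
combines the independence of characters on a coset, which underlies
\cite{DD2,DD3}, with the classical method of Prony and Carath\'eodory for
recovering a finitely supported measure from its moments.

\begin{lemma}
\label{cyclic}
Let $V$ be a semisimple representation of $G=H\rtimes\langle\phi\rangle$, with $H$
finite and $\langle\phi\rangle\cong\Z$, and suppose the restrictions $V_r|_H$ are
given for all $r$. If $V$ has $s$ distinct irreducible constituents, then it can
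be reconstructed from the characteristic polynomials of at most $s$ elements of
positive degree. Each element is chosen using only the $V_r|_H$ and the preceding
polynomials.
\end{lemma}

\begin{proof}
For an orbit $O$ and $r>0$, let $X_{O,r}$ be the multiset of the numbers
$(\psi(\phi)/r)^{m_O}$, where $\sigma_O\otimes\psi$ runs over the constituents of
$V_r$ above $O$. These multisets lie on the unit circle, and our task is to find
them. Write $M_{O,r}(k)=\sum_{x\in X_{O,r}}x^k$. The numbers $M_{O,r}(0)$ are
given, and for $h$ of degree $d$,
\begin{equation}
\label{moments}
  r^{-d}\tr(h|V_r)=\sum_{O:\ m_O|d}M_{O,r}(d/m_O)\,\tr\sigma_O(h).
\end{equation}

The functions $\tr\sigma_O$ with $m_O|d$ are linearly independent on $\phi^dH$.
Indeed, for such an $O$, the operator $\sigma_O(\phi^d)$ preserves each of the
pairwise non-isomorphic irreducible summands of $\sigma_O|_H$. So there is
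$a\in\C[H]$ with $\sigma_O(\phi^da)=1$ and $\sigma_{O'}(a)=0$ for all $O'\ne O$.

Call $O$ \emph{open} as long as we have not found $X_{O,r}$ for every $r$. At the
start, the open orbits are those that occur in $V|_H$. For $d=1,2,\dots$ in turn,
let $\Lambda_d$ be the set of orbits with $m_O|d$ that are still open. Choose
$|\Lambda_d|$ elements $h\in\phi^dH$ such that the square matrix
$(\tr\sigma_O(h))_{O\in\Lambda_d,\,h}$ is invertible, and ask for their
characteristic polynomials. These give the left-hand sides of \eqref{moments},
and the terms with $O\notin\Lambda_d$ are known. So we can solve for
$M_{O,r}(d/m_O)$, for all $O\in\Lambda_d$ and all $r$.

Let $O\in\Lambda_d$ and $k=d/m_O$. As $O$ was open at all earlier stages, we now
know $M_{O,r}(j)$ for $0\le j\le k$, and hence also for $-k\le j\le0$ by complex
conjugation. In other words, we know the Hermitian form
$$
  Q\longmapsto\sum_{x\in X_{O,r}}|Q(x)|^2
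$$
on polynomials of degree at most $k$. It is degenerate exactly when $X_{O,r}$ has
at most $k$ distinct elements. In that case these elements are among the roots of
any null vector $Q\ne0$, and their multiplicities are obtained from
$M_{O,r}(0),\dots,M_{O,r}(k-1)$ by solving a Vandermonde system.

Consequently, if $V$ has $s_O$ distinct constituents above $O$, then $O$ lies in
at most $s_O$ of the sets $\Lambda_d$. The procedure stops after using
$\sum_d|\Lambda_d|\le\sum_Os_O=s$ elements.
\end{proof}

The second lemma is where fields over which $\rho$ is still ramified come in. Its
proof uses the familiar structure of primitive representations (cf.\ \cite{Koch})
and a simple case of the formula of Howe \cite{Howe} and Isaacs \cite{Isa} for
the absolute value of their characters.

\begin{lemma}
\label{onetest}
Let $I$ be a finite group with a normal Sylow $p$-subgroup $R$ such that $I/R$ is
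cyclic, and let $\tau$ be an irreducible representation of $I$. There are a
subgroup $J\le I$ and an element $g\in I$ normalising $J$ such that, for every
representation $V$ of $I$, the characteristic polynomial of $g$ on $V^J$
determines the multiplicity of $\tau$ in $V$.
\end{lemma}

\begin{proof}
The hypothesis on $I$ passes to subgroups and quotients, and we use induction on
$|I|$. If $\tau$ has kernel $H\ne1$, apply the lemma to $I/H$ and $V^H$, and lift
the resulting pair to $I$. If $\tau=\Ind_H^I\sigma$ with $H\ne I$, the pair for
$(H,\sigma)$ works, by Frobenius reciprocity. So we may assume that $\tau$ is
faithful and primitive. By Clifford's theorem, every abelian normal subgroup of
$I$ then acts by scalars, and so is central and cyclic.

In particular, the centre $Z=\langle z\rangle$ of $R$ is central in $I$, and acts
on $\tau$ by a faithful character~$\omega$. Moreover $[R,R]\subset Z$: if $R$ had
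class $k\ge3$, the $(k-1)$st term of its lower central series would be abelian,
normal in $I$ and not central. Write $I=R\rtimes\langle w\rangle$, with $w$ of
order prime to $p$. We claim that $J=1$ and $g=zw$ will do.

Let $\theta$ be an irreducible representation of $R$ with central character
$\omega$. Every $y\in R\setminus Z$ is conjugate to $yz'$ for some $1\ne z'\in Z$,
so $\tr\theta(y)=0$. It follows that $\theta$ is unique and
$(\dim\theta)^2=[R:Z]$. As $I/R$ is cyclic, $\tau|_R=\theta$. The subspace
$V_\omega\subset V$ on which $Z$ acts by $\omega$ is therefore
$$
  V_\omega\cong\tau\otimes U,\qquad U=\Hom_R(\tau,V),
$$
and the multiplicity that we want is that of $\triv$ in the representation $U$ of
$I/R$.

Next, $\tr\tau(x)\ne0$ for all $x\in\langle w\rangle$. To see this, note that
$|\tr\tau(x)|^2$ is the trace of conjugation by $x$ on $\End_\C(\tau)$. This space
has the basis $\tau(y)$, with $y$ running over representatives of $R/Z$, and
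conjugation permutes the corresponding lines. If a line is fixed, then
$xyx^{-1}=yz'$ with $z'\in Z$. As $z'$ is central, its order divides that of $x$,
so $z'=1$. Thus the trace is the number of fixed lines, which is positive.

Finally, $z$ and $w$ commute and have coprime orders. So the eigenvalues of $zw$
on $V$ whose $p$-primary part is $\omega(z)$ give the eigenvalues of $w$ on
$V_\omega$. From them we obtain $\tr(x|U)=\tr(x|V_\omega)/\tr\tau(x)$ for every
$x\in\langle w\rangle$, and hence $U$.
\end{proof}

\begin{example}
Let $\rho_E$ be the representation on $H^1$ of the elliptic curve
$E/\Q_2:y^2=x^3-x$, and $F=\Q_2(E[3])$. It is shown in \cite[\S3]{DD1} that
$I\cong Q_8$ acts faithfully, and that $E$ has good reduction over
$L=\Q_2(i,\sqrt[4]{-3+2i})$, with local polynomial $1-2T+2T^2$. Thus $L=L(1,h)$
for an element $h$ of degree 1 with non-zero trace, which can serve as $h_1$ in
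Step 2. The element $c=h^4$ acts as $-\frac14$ and is central. Lemma \ref{onetest}
holds for $\tau=\rho_E|_I$ with $J=1$ and $g$ the central involution of $Q_8$. So,
with $L'=L(1,gc)$, the conditions
$$
  P(\rho/L,T)=1-2T+2T^2,\qquad P(\rho/L',T)=(1-4T)^2
$$
single out $\rho_E$ among all 2-dimensional Frobenius-semisimple Weil
representations over $\Q_2$.
\end{example}

A Frobenius-semisimple Weil--Deligne representation can be written as
$W=\bigoplus_{j\ge1}\rho_j\otimes\Sp_j$, where the special representations
$\Sp_j$ are normalised so that $\ker N=\bigoplus_j\rho_j$; see \cite[4.1.5]{TatN}
and \cite{DD3}. Its local polynomials are those of $\ker N$. It is \emph{pure of
weight $w$} if the eigenvalues of $\Frob_K^{-1}$ on $\rho_j$ have absolute value
$q^{(w+1-j)/2}$ for all $j$. As observed in \cite{DD3}, purity allows one to
recover $W$ from $\ker N$.

\begin{corollary}
\label{wd}
A pure Frobenius-semisimple Weil--Deligne representation $W$ with $s$ distinct
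indecomposable summands is determined, among those of the same dimension and
weight, by at most $2s$ local polynomials. In particular, $4g$ Euler factors
distinguish the Weil--Deligne representation on $H^1$ of a $g$-dimensional
abelian variety over $K$ from all others that arise in this way.
\end{corollary}

\begin{proof}
By purity, $\ker N$ has $s$ distinct irreducible constituents; take the fields
given for it by Theorem \ref{main}. If $W'=\bigoplus\rho'_j\otimes\Sp_j$ has the
same local polynomials, then $\bigoplus\rho_j$ is a summand of
$\bigoplus\rho'_j$. Comparing absolute values, each $\rho_j$ is a summand of
$\rho'_j$. So $W$ is a summand of $W'$, and they have the same dimension. For an
abelian variety, $H^1$ is Frobenius-semisimple and pure of weight 1
\cite[Exp.~IX]{SGA7}, and $s\le2g$.
\end{proof}

\section{Reconstructing an unknown representation}
\label{srec}

The inertia group of $F/K$ is soluble of order $e$, so it has a subnormal series
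with at most $\log_2e$ cyclic quotients. Theorem \ref{irec} is therefore contained
in the following statement.

\begin{theorem}
\label{rec}
Let $F/K$ be a finite Galois extension whose inertia group has a series
$1=I_0\lhd I_1\lhd\dots\lhd I_t=I$ with cyclic quotients. Let $\rho$ be a
Frobenius-semisimple Weil representation over $K$ that is unramified over $F$, of
dimension $n$ and with $s$ distinct irreducible constituents. Then $\rho$ can be
reconstructed from at most $1+tn+s$ local polynomials, over fields where it is
unramified. Each field is chosen using only $F$ and the preceding polynomials.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{main}. The polynomial over
$L(1,\Phi)$ gives the eigenvalues of $\Phi$, and so the dimensions of the $V_r$.
It also lets us choose a central power $c$ of $\Phi$ as in Step 3. From then on,
for any $g\in I$, the one field $L(1,gc)$ gives the characteristic polynomials of
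$g$ on the $V_r$.

Suppose we know $V_r|_{I_{j-1}}$. Let $x\in I_j$ generate $I_j/I_{j-1}$, and let
$\phi$ act on $I_{j-1}$ as conjugation by $x$. Then $V_r$ is a representation of
$I_{j-1}\rtimes\langle\phi\rangle$ through $\phi\mapsto x$, and as such it has
finite image, so its only modulus is 1. By Lemma \ref{cyclic}, we can find
$V_r|_{I_j}$ from at most $\dim V_r$ characteristic polynomials of elements of
$I_j$. Summing over $r$ and $j$, we get all the $V_r|_I$ from at most $tn$ fields.
One more application of Lemma \ref{cyclic}, now to $G$ itself, recovers $V$ from
at most $s$ fields $L(1,h)$.
\end{proof}

\begin{remark}
\label{recsharp}
Suppose $F/K$ is totally ramified with group $(\Z/p\Z)^t$; such extensions exist
for every $t$ when $K$ has characteristic $p$. If $e=p^t\ge n^2$, this group has
at least $e^n/n!\ge e^{n/2}$ representations of dimension $n$. Over any given
field they have at most $(n+1)^p$ different local polynomials, as all the roots
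are $p$th roots of unity. So every procedure for telling them apart needs at
least $\frac{n\log e}{2p\log(n+1)}$ local polynomials in the worst case.
\end{remark}

\section{Representations that need many local factors}
\label{slower}

We now prove Theorem \ref{imain} (2). The plan is to place each constituent
$\rho_i$ in a family of $p^2$ irreducible representations, in such a way that no
single field separates $\rho_i$ from all the other members of its family, and no
field sees a difference within two of the families. The difficulty comes from the
fields over which the $\rho_i$ remain ramified. To control them we make many
elements act without fixed vectors, as in the theory of Frobenius--Wielandt
complements (see \cite{Sco}).

\begin{theorem}
\label{sharp}
For every $K$ and $s\ge1$ there are pairwise non-isomorphic irreducible Artin
representations $\rho_1,\dots,\rho_s$ over $K$ with the following property. For
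any $2s-1$ finite separable extensions of $K$, some Artin representation not
isomorphic to $\rho=\bigoplus\rho_i$ has the same dimension as $\rho$ and the
same local polynomials over all of them.
\end{theorem}

\begin{proof}
For a finite extension $M/K$ we identify homomorphisms from $G_M$ to $\F_p$ or
$\Z_p$ with those from $M^\times$, by local class field theory. Restriction to a
subgroup then corresponds to composition with the norm, and the transfer map to
the inclusion of multiplicative groups.

{\bf Step 1: Characters of order $p$}.
By Lemma \ref{wreath}, there is a finite Galois extension $K'/K$ for which the
space $Y$ of $G_K$-invariant elements of $\Hom(G_{K'},\F_p)$ has dimension at
least $2s+2$. It contains a non-zero unramified character $\eta$. Vanishing on
the cyclic group $\mu(K')$ is at most one linear condition, so we can choose
$\alpha_1,\dots,\alpha_s\in Y$ that vanish on $\mu(K')$ and such that
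$\eta,\alpha_1,\dots,\alpha_s$ are linearly independent.

Let $M_i/K'$ be the cyclic extension of degree $p$ cut out by $\alpha_i$, and
$D_i$ the torsion subgroup of the profinite group $M_i^\times/K'^\times$. If
$\sigma$ generates $\Gal(M_i/K')$, then $x\mapsto\sigma(x)/x$ embeds $D_i$ in
$\mu(M_i)$, so $D_i$ is finite and cyclic. For $\kappa\in Y$, the character
$\kappa\circ\Nm_{M_i/K'}$ vanishes on $K'^\times$, and its vanishing on $D_i$ is
at most one linear condition on $\kappa$. Since $\dim Y-s>s+1$, there is a
$\kappa\in Y$ that satisfies all $s$ conditions and is not in the span of
$\eta,\alpha_1,\dots,\alpha_s$. Put
$$
  X=\F_p\eta+\F_p\kappa,\qquad
  \Omega_i=\{g\in G_{K'}:\ \kappa(g)\ne0\text{ or }\alpha_i(g)\ne0\}.
$$
The set $\Omega_i$ is stable under conjugation by $G_K$.

{\bf Step 2: Lifting}.
By Lemma \ref{lift} (1), $\alpha_i$ lifts to $\tilde\alpha_i:G_{K'}\to\Z_p$, and
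$\kappa|_{G_{M_i}}$ lifts to a homomorphism $\beta_i:G_{M_i}\to\Z_p$ that vanishes
on $K'^\times\subset M_i^\times$. We claim that
$\lambda_i=\beta_i+\tilde\alpha_i|_{G_{M_i}}$ satisfies
\begin{equation}
\label{val}
  \lambda_i(g^p)\in p\Z_p^\times\qquad\text{for all }g\in\Omega_i.
\end{equation}
If $\alpha_i(g)\ne0$, then $g^p$ is the transfer of $g$ to $G_{M_i}$. So
$\beta_i(g^p)=0$ and $\lambda_i(g^p)=p\tilde\alpha_i(g)$, with $\tilde\alpha_i(g)$
a unit. If $\alpha_i(g)=0$, then $g\in G_{M_i}$ and $\lambda_i(g)$ reduces to
$\kappa(g)\ne0$. This proves \eqref{val}.

{\bf Step 3: The families}.
Let $S_i\subset Y$ be spanned by the $s$ characters
$$
  \alpha_j+\kappa\ \ (j<i),\qquad\alpha_i,\qquad\alpha_j+\eta\ \ (j>i).
$$
Then $S_i\cap X=0$, while $X\subset S_i+S_j$ for $i\ne j$. Let $E_i/K'$ be the
elementary abelian $p$-extension cut out by $S_i$. It contains $M_i$ and is Galois
over $K$, and $g^p\in G_{E_i}$ for every $g\in G_{K'}$.

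Take $\theta_i:G_{E_i}\to\Z_p$ as in Lemma \ref{lift} (2), and consider
$\lambda_i'=\lambda_i|_{G_{E_i}}+p^a\theta_i$. Each $x\ne1$ in $\Gal(E_i/K)$ fixes
it for at most one value of $a$, so for a suitable $a\ge2$ it has trivial
stabiliser. It still satisfies \eqref{val}. Now set
$\chi_i=\exp(2\pi\sqrt{-1}\,\lambda'_i/p^k)$, with $k\ge2$ so large that
$\chi_i^x/\chi_i$ has order greater than $p$ for all $x\ne1$ in $\Gal(E_i/K)$. Fix
a primitive $p$th root of unity $\zeta$, and define
$$
  \rho_{i,\xi}=\Ind_{G_{E_i}}^{G_K}\bigl(\chi_i\,\zeta^{\xi}\bigr)
  \quad(\xi\in X),\qquad\rho_i=\rho_{i,0}.
$$
These Artin representations have the following properties.
\begin{enumerate}
\item[(a)] For fixed $i$, the $\rho_{i,\xi}$ are irreducible and pairwise
non-isomorphic.
\item[(b)] $\tr\rho_{i,\xi}(g)=\zeta^{\xi(g)}\tr\rho_i(g)$ for $g\in G_{E_i}$, and
$\tr\rho_{i,\xi}(g)=0$ for $g\notin G_{E_i}$.
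\item[(c)] No element of $\Omega_i$ fixes a non-zero vector of $\rho_{i,\xi}$.
\end{enumerate}
Indeed, the elements of $X$ are $G_K$-invariant, which gives (b). For the same
reason, an equality $(\chi_i\zeta^\xi)^x=\chi_i\zeta^{\xi'}$ forces $x=1$, and
then $\xi-\xi'\in S_i\cap X=0$; by Mackey's formula this gives (a). For
$g\in\Omega_i$, the eigenvalues of $g^p$ on $\rho_{i,\xi}$ are the numbers
$\chi_i((ygy^{-1})^p)$ with $y\in G_K$. None of them is 1, by \eqref{val} for
$\lambda_i'$, and (c) follows.

Also, $\rho_i\not\cong\rho_j$ for $i\ne j$. Otherwise the character of $\rho_i$
would be supported on $G_{E_i}\cap G_{E_j}$, where $X$ vanishes, and (b) would
contradict (a).

{\bf Step 4: One field}.
For a finite separable extension $L/K$ write $L'=LK'$ and
$$
  X_i(L)=\{\xi\in X:\ P(\rho_{i,\xi}/L,T)=P(\rho_i/L,T)\}.
$$
We make two observations. If $\kappa$ or $\alpha_i$ is ramified over $L'$, then
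$I_L$ meets $\Omega_i$; by (c) all these polynomials are 1, and $X_i(L)=X$. And if
$\xi$ vanishes on $G_{LE_i}=G_L\cap G_{E_i}$, then $\rho_{i,\xi}$ and $\rho_i$
have the same restriction to $G_L$ by (b), so $\xi\in X_i(L)$.

We deduce first that \emph{$X_i(L)$ always contains a non-zero element}. We may
assume that $\kappa$ is unramified over $L'$. Then the 2-dimensional space $X$
restricts into the 1-dimensional space of unramified characters
$G_{LE_i}\to\F_p$, and the kernel lies in $X_i(L)$.

Secondly, \emph{$X_i(L)\ne X$ for at most one $i$}. Suppose $X_i(L)\ne X$. Then
$\kappa$ and $\alpha_i$ are unramified over $L'$, and some $\xi\in X$ is non-zero
on $G_{LE_i}$. The restriction of this $\xi$ spans the unramified characters
$G_{L'}\to\F_p$, so no non-zero unramified character of $G_{L'}$ vanishes on
$G_{LE_i}$. Since $S_i$ does vanish there,
\begin{equation}
\label{dies}
  \text{every element of $S_i$ that is unramified over $L'$ is zero on $G_{L'}$.}
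\end{equation}
If this happened for two indices $i<j$, then $\eta,\kappa,\alpha_i,\alpha_j$ would
all be unramified over $L'$. By \eqref{dies} for $i$ and for $j$, the four
characters
$$
  \alpha_i,\ \alpha_j+\eta\ \in S_i,\qquad\alpha_j,\ \alpha_i+\kappa\ \in S_j
$$
would be zero on $G_{L'}$. Then so would $\eta$ and $\kappa$, contrary to the
existence of $\xi$.

{\bf Step 5: Many fields}.
Given $2s-1$ fields, by Step 4 there is an index $i$ such that $X_i(L)\ne X$ for
at most one of them. Again by Step 4, some $\xi\ne0$ lies in $X_i(L)$ for all of
them. Replacing the summand $\rho_i$ of $\rho$ by $\rho_{i,\xi}$ changes neither
the dimension nor these local polynomials, but by (a) it changes the isomorphism
class.
\end{proof}

\begin{lemma}
\label{wreath}
Let $m$ be prime to $p$, and $\Gamma=B\rtimes C_m$, where $C_m$ acts on
$B=\F_p^m$ by cyclic shifts.
\begin{enumerate}
\item There is a Galois extension $K'/K$ with group $\Gamma$ in which the fixed
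field of $B$ is the unramified extension $K_m/K$ of degree $m$.
\item For this extension,
$\dim\Hom(G_{K'},\F_p)^{\Gamma}\ge\lfloor\frac{m-1}2\rfloor-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k$ and $k_m$ be the residue fields of $K$ and $K_m$, and $\pi$ a
uniformiser of $K$. The quotient of $K_m^\times$ by $\pi^\Z$, the roots of unity
of order prime to $p$ and the units congruent to 1 modulo $\pi^2$ is isomorphic to
$k_m$ as a $\Gal(K_m/K)$-module. By the normal basis theorem $k_m\cong k[C_m]$,
which has $B$ as a quotient. The corresponding class field $K'/K_m$ is Galois over
$K$. Its group is an extension of $C_m$ by $B$, which splits as $p\nmid m$.

(2) There is an exact sequence
$$
  H^1(G_{K'},\F_p)^\Gamma\longrightarrow H^2(\Gamma,\F_p)
  \longrightarrow H^2(G_K,\F_p).
$$
The last term has dimension at most 1: it is dual to the group of $p$th roots of
unity in $K$ if $K$ has characteristic 0, and is zero otherwise
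\cite[II.5.2, II.2.2]{SerG}. The middle term is $H^2(B,\F_p)^{C_m}$, as
$p\nmid m$. The bilinear forms
$$
  (x,y)\longmapsto\sum_{i\in\Z/m\Z}x_iy_{i+j},\qquad1\le j<m/2,
$$
are $C_m$-invariant 2-cocycles on $B$. Coboundaries are symmetric, and no
non-trivial linear combination of these forms is. So their classes are linearly
independent.
\end{proof}

\begin{lemma}
\label{lift}
{\rm(1)} Let $A$ be a profinite abelian group whose torsion subgroup $D$ is finite.
Every homomorphism $A\to\F_p$ that vanishes on $D$ lifts to $\Z_p$.

{\rm(2)} For a finite Galois extension $E/K$, some homomorphism $G_E\to\Z_p$ has
trivial stabiliser in $\Gal(E/K)$.
\end{lemma}

\begin{proof}
(1) The pro-$p$ part of $A/D$ is torsion-free, and so is a product of copies of
$\Z_p$.

(2) Suppose $x\in\Gal(E/K)$ fixes all of $\Hom(E^\times,\Z_p)$. The group $U$ of
principal units is a direct factor of $E^\times$, and modulo its finite torsion
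subgroup it is a product of copies of $\Z_p$. Hence $x(v)/v\in\mu(E)$ for all
$v\in U$. So $x$ fixes an open subgroup of $U$ pointwise, and $x=1$. Thus each
$x\ne1$ fixes a proper subspace of $\Hom(G_E,\Z_p)\otimes\Q_p$, and finitely many
proper subspaces cannot cover a $\Q_p$-vector space.
\end{proof}

The representations in Theorem \ref{sharp} have large dimension compared to $s$.
For Theorem~\ref{idim} we use instead a counting argument of the kind familiar
from coin-weighing problems \cite{ER}.

\begin{proof}[Proof of Theorem \ref{idim}]
The upper bound follows from Theorem \ref{main}. For the lower bound we may
assume that $n$ is large in terms of $p$. Let $m$ be the largest integer prime to
$p$ with $p^m\le n$, so that $p^m>n/p^2$, and take $K'/K$ as in Lemma
\ref{wreath}. At most $2p^{m/2}$ characters of $B$ have a non-trivial stabiliser
in $C_m$, so there are $t\ge p^m/(2m)$ free orbits. They induce distinct
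irreducible $m$-dimensional representations $\sigma_1,\dots,\sigma_t$ of $\Gamma$.
For $A\subset\{1,\dots,t\}$ write $\sigma_A=\bigoplus_{j\in A}\sigma_j$, and put
$$
  \rho=\sigma_1\oplus\dots\oplus\sigma_t\oplus\triv^{\oplus(n-tm)}.
$$

Let $L/K$ have residue degree $f$, and $m'=m/\gcd(m,f)$. Being induced from $K_m$,
the representation $\sigma_A$ is unchanged by unramified twists of order dividing
$m$. So $P(\sigma_A/L,T)$ is a polynomial in $T^{m'}$. Since $\Frob_L^{m'}$ maps
into $B$, it has the form
$$
  P(\sigma_A/L,T)=\prod_{\zeta^p=1}(1-\zeta T^{m'})^{a_\zeta},
  \qquad0\le a_\zeta\le n.
$$
For fixed $L$, it therefore takes at most $(n+1)^p$ values as $A$ varies.

Take any $k$ fields, and suppose that $2^t>(n+1)^{pk+1}$. Then there are subsets
$A\ne A'$ of the same size for which $\sigma_A$ and $\sigma_{A'}$ have the same
local polynomials over all $k$ fields. Replacing the summand $\sigma_A$ of $\rho$
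by $\sigma_{A'}$ shows that these fields do not determine $\rho$. Hence
$$
  p\,\nu(\rho)+1\>\ge\>\frac t{\log_2(n+1)}
  \>\ge\>\frac n{2p^2\,\log_pn\,\log_2(n+1)}.\qedhere
$$
\end{proof}

\begin{remark}
There is no bound on $\nu(\rho)$ in terms of the number $u$ in Theorem \ref{main}
alone. Let $\chi$ be a character that cuts out a totally ramified cyclic extension
of degree $p^2$, and $\chi'=\chi^{1+p}$. Write $\Psi_j$ for the sum of the
unramified characters of order dividing $p^j$, and let $\psi_j$ be unramified of
order $p^{j+1}$. The representation $\rho=(\chi\oplus\chi')\otimes\Psi_a$ has
$u=2$. For $0\le j<a$, adding to it the non-zero virtual representation
$$
  \delta_j=(\chi-\chi')\otimes(\triv-\psi_j)\otimes\Psi_j
$$
gives a true representation of the same dimension. Over a field $L$ where $\chi$
is ramified, both have local polynomial 1. Over any other $L$, of residue degree
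$f$, the trace of $\Frob_L^k$ on $\delta_j$ vanishes unless $p\nmid k$ and $p^j$
exactly divides $f$. So each $j$ requires its own field, and $\nu(\rho)\ge a$.
\end{remark}

\end{document}
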